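\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{re}[thm]{Remark}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{\bf METRIC PROJECTION METHODS IN BANACH SPACES:\\
DIVERGENCE, CONVERGENCE AND COMPLEXITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The projection method is the basic tool for solving monotone variational
inequalities in Hilbert space. It moves the current point against the operator
and returns it to the feasible set $\Omega$ by the metric projection $P_\Omega$.
In a Banach space $B$ the operator $A$ takes values in $B^*$, and the duality
mapping $J^*$ brings them back to $B$. This gives the process
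\begin{equation}\label{alber}
x_{n+1}=P_\Omega\bigl(x_n-\alpha_nJ^*(Ax_n-f)\bigr).
\end{equation}

Alber \cite[Section 5]{al} showed that the fixed points of this step are exactly
the solutions, but conjectured that (\ref{alber}) diverges. He regarded metric
projections as unsuitable for the problem and introduced generalized projections
to replace them. Most later work uses his operators (see \cite{kt,klr}). Metric
projections have reappeared in hybrid methods, which project onto auxiliary sets
cut out by half-spaces \cite{ot}, and in a Mann-type scheme under additional
hypotheses \cite{lr}. As far as we know, three questions have remained open:
\begin{itemize}
\item does the process (\ref{alber}) diverge outside Hilbert space?
\item can some other method, built from the same step, converge?
\item if so, can it compete with generalized projections?
\end{itemize}
We show that the answers are yes, yes and no.

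Section 2 contains notation and known facts. In Section 3 we prove Alber's
conjecture in \emph{every} non-Hilbert space of dimension at least three. One
Lipschitz, strongly monotone operator makes (\ref{alber}) diverge for all
choices of $\alpha_n\in[0,1]$.

In Sections 4 and 5 we replace $x_n$ on the right of (\ref{alber}) by a mean of
all previous points, with weights that decay like a power. The resulting method
solves every monotone variational inequality with a bounded set and a uniformly
continuous operator, in \emph{every} uniformly convex and uniformly smooth
space. Its rate is controlled by the norm of the Hilbert matrix acting on
$B$-valued sequences. For Lipschitz operators in $L^p$ the error after $N$ steps
is at most a negative power of $\log N$. For equations in a UMD space it is at
most a negative power of $N$.

In Section 6 we prove that the logarithm cannot be avoided. In $L^p[0,1]$,
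$p\ne2$, \emph{every} deterministic algorithm that uses the operator through the
step (\ref{alber}) needs $\exp(c\varepsilon^{-c})$ steps to reach accuracy
$\varepsilon$. Generalized projections need polynomially many. So metric
projections do solve the problem, and generalized projections are exponentially
faster. Section 7 briefly treats common points of convex sets.

Several of our tools are classical. Mean value iterations are due to Mann
\cite{mann}, and our weights are those of discrete fractional calculus
\cite{lub}. In place of a Lyapunov functional we test monotonicity against a
diagonally dominant matrix acting on time. This is the multiplier method of
control theory \cite{wb,zf}, which is applied to fractional systems in
\cite{mt}. The link between Hilbert matrices and uniform convexity is due to
Pisier (see \cite{pis}). The lower estimate uses Nemirovski's rotation argument
\cite{nem} and an estimate of Bernstein--Walsh type. Potential theory is used for
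lower bounds on inexact gradient methods in \cite{vg}. The main new ingredients
are Lemma \ref{key}, which carries the multiplier method to Banach spaces, and
Lemma \ref{lift}, which shows that a metric projection in $L^p$ can turn the
step into any direction making an acute angle with it.

\section{Variational Inequalities. The Metric Projection Step}

Throughout, $B$ is a real uniformly convex and uniformly smooth Banach space,
$J:B\to B^*$ is the normalized duality mapping, and $J^*=J^{-1}$. The set
$\Omega\subset B$ is nonempty, closed and convex, and $A:\Omega\to B^*$ is
monotone. We absorb $f$ into $A$ and look for $x^*\in\Omega$ with
\begin{equation}\label{vi}
\langle Ax^*,\xi-x^*\rangle\ge0,\qquad\forall\xi\in\Omega .
\end{equation}
If $A$ is continuous, (\ref{vi}) is equivalent to
$\langle A\xi,\xi-x^*\rangle\ge0$ for all $\xi\in\Omega$ (Minty's lemma). If
also $\Omega$ is bounded, a solution exists \cite{br}. For $x,z\in\Omega$ put
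\[
\gap(x)=\sup_{\xi\in\Omega}\langle Ax,x-\xi\rangle,\qquad
T_\alpha z=P_\Omega(z-\alpha J^*Az).
\]
The gap is nonnegative and vanishes exactly at the solutions. The first two
properties below are standard (see \cite{al}).

\medskip
{\bf 2.a.} $P_\Omega$ is continuous. A point $\bar x\in\Omega$ equals
$P_\Omega x$ if and only if $\langle J(x-\bar x),\bar x-\xi\rangle\ge0$ for all
$\xi\in\Omega$. For a subspace $\Omega$ this means that $J(x-\bar x)$ vanishes on
$\Omega$. In that case $P_\Omega(\xi+tx)=\xi+tP_\Omega x$ for $\xi\in\Omega$ and
$t\in\mathbb R$.

\medskip
{\bf 2.b.} $J$ and $J^*$ are homogeneous and odd, and they are uniformly
continuous and uniformly monotone on bounded sets. For $B=L^p$ put $q=p/(p-1)$,
$s=\max\{2,p\}$ and $s_*=\max\{2,q\}$. On bounded sets of $L^p$,
\begin{equation}\label{lp}
\langle Ju-Jv,u-v\rangle\ge c\max\{\|u-v\|^s,\ \|Ju-Jv\|^{s_*}\}.
\end{equation}

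{\bf 2.c.} (James \cite{ja}.) Write $u\perp v$ if $\langle Ju,v\rangle=0$.
Suppose that $\dim B\ge3$ and that $u_1\perp v$ and $u_2\perp v$ always imply
$u_1+u_2\perp v$. Then $B$ is a Hilbert space.

\medskip
{\bf 2.d.} For $z\in\Omega$ and $\alpha>0$ put $x=T_\alpha z$ and
\[
u=J^*Az,\quad d=(z-x)/\alpha,\quad h=Ju-J(u-d),\quad g=Ax-J(u-d).
\]
Then $g-h=Ax-Az$, $\|u-d\|\le\|u\|$, and
\begin{equation}\label{normal}
\langle g,x-\xi\rangle\ge\langle Ax,x-\xi\rangle,\qquad\forall\xi\in\Omega .
\end{equation}
Indeed, $z-\alpha u-x=\alpha(d-u)$. The norm inequality says that $x$ is no
farther from $z-\alpha u$ than $z$ is, and (\ref{normal}) is 2.a.

\section{Divergence of the Metric Projection Method}

In Hilbert space, (\ref{alber}) converges for every Lipschitz, strongly monotone
$A$ when $\alpha_n\to0$ and $\sum\alpha_n=\infty$. In dimension at least three
no other space has this property.

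\begin{thm}\label{div}
Let $\dim B\ge3$, and suppose that the norm does not come from an inner product.
There are a two-dimensional subspace $\Omega$, a Lipschitz and strongly monotone
operator $A:\Omega\to B^*$ with $A0=0$, and $c>0$ with the following property.
For all $x_0\in\Omega$ and all $\alpha_n\in[0,1]$, the points
$x_{n+1}=T_{\alpha_n}x_n$ satisfy
\[
\|x_n\|\ge c\,\|x_0\|\exp\Bigl(c\sum_{k<n}\alpha_k\Bigr).
\]
\end{thm}

{\bf Proof.} For a plane $\Omega$ and $a\in B^*$ put $W(a)=P_\Omega J^*a$. By
2.a, $T_\alpha x=x-\alpha W(Ax)$, and $W(a)=0$ if and only if $a|_\Omega=0$.
Otherwise, with $u=J^*a$,
\begin{equation}\label{acute}
\langle a,W(a)\rangle=\langle Ju-J(u-W(a)),W(a)\rangle>0 .
\end{equation}

{\it Step 1. There are a plane $\Omega$ and $a_0,a_1\in B^*$ with
$a_0|_\Omega=a_1|_\Omega\ne0$ such that $W(a_0)$ and $W(a_1)$ are not parallel.}

Suppose not. Let $\Omega$ be a plane and $u\in B$. The map
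$w\mapsto Jw|_\Omega$ is the duality mapping of $\Omega$, so some $w\in\Omega$
has $Jw|_\Omega=Ju|_\Omega$. Since $W(Jw)=w$ and $W(Ju)=P_\Omega u$, these two
vectors are nonzero multiples of each other or are both zero. Hence
\[
u\perp v\iff P_\Omega u\perp v\qquad(v\in\Omega).
\]
Now let $u_1\perp v$ and $u_2\perp v$ with $u_1,v\ne0$, and let $\Omega$ be
spanned by $u_1$ and $v$. The vectors $w\in\Omega$ with $w\perp v$ form the line
$\mathbb Ru_1$. So $P_\Omega u_2$ lies on this line, and so does
$P_\Omega(u_1+u_2)=u_1+P_\Omega u_2$. Therefore $u_1+u_2\perp v$. This
contradicts 2.c.

{\it Step 2. A closed curve of functionals.}
Identify $\Omega$ and $\Omega^*$ with $\mathbb C$, with the pairing
$\operatorname{Re}\bar gx$, so that $a_0|_\Omega=1$. By (\ref{acute}), if
$g=a|_\Omega\ne0$ then
\[
W(a)=\lambda(a)\bigl(1+i\varrho(a)\bigr)g
\]
with continuous real functions $\lambda>0$ and $\varrho$. Step 1 gives
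$\varrho(a_0)\ne\varrho(a_1)$. Choose a real-linear $\Lambda:\mathbb C\to B^*$
with $\Lambda g|_\Omega=g$ and $\Lambda1=a_0$. For a Lipschitz $2\pi$-periodic
function $\chi$ put
\[
a(t)=\Lambda e^{it}+\chi(t)(a_1-a_0),\qquad
I=\frac1{2\pi}\int_0^{2\pi}\varrho(a(t))\,dt .
\]
The value of $I$ for $\chi=0$ differs from its value when $\chi$ approximates
the indicator of a short arc around $0$. So we can fix $\chi$ with $I\ne0$.
Complex conjugation of the identification changes the sign of $I$, so we may
assume $I>0$.

{\it Step 3. The operator.}
For $\epsilon>0$ put $g=(\epsilon+i)x$ and $Ax=|g|\,a(\arg g)$. This operator is
Lipschitz, and $\langle Ax-Ay,x-y\rangle=\epsilon|x-y|^2$. One step replaces $g$
by $g(1-\alpha\zeta)$, where
\[
\zeta=\lambda\bigl(\epsilon-\varrho+i(1+\epsilon\varrho)\bigr)
\]
and $\lambda,\varrho$ are evaluated at $a(\arg g)$. Let $\Phi$ be a periodic
$C^1$ function with $\Phi'(t)=\varrho(a(t))-I$, and put
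$V=\log|g|+\Phi(\arg g)$. Uniformly in $g\ne0$, one step changes $V$ by
\[
-\alpha\operatorname{Re}\zeta-\alpha(\varrho-I)\operatorname{Im}\zeta+o(\alpha)
=\alpha\lambda\bigl[I-\epsilon(1+\varrho^2-I\varrho)\bigr]+o(\alpha).
\]
Fix $\epsilon$ so small that the bracket exceeds $I/2$. Then there are
$c,\bar\alpha>0$ such that $V$ increases by at least $c\alpha$ whenever
$0\le\alpha\le\bar\alpha$. Since $\Phi$ is bounded, the operator $\bar\alpha A$
has the required property. $\Box$

\begin{re}\rm
The steps may depend on the iterates, and rescaling $A$ covers any bounded range
of steps. The operator also extends to a Lipschitz monotone operator on $B$.
Take $A(\Lambda^*x)+K\langle a_1-a_0,x\rangle(a_1-a_0)$ with $K$ large.
\end{re}

\section{Fractional Differences and the Hilbert Matrix}

For sequences $x=(x_1,\dots,x_N)$ in $B$ and $g=(g_1,\dots,g_N)$ in $B^*$ put
\[
\nn x^2=\frac1N\sum\|x_n\|^2,\qquad\nn g^2=\frac1N\sum\|g_n\|^2,\qquad
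[g,x]=\frac1N\sum\langle g_n,x_n\rangle .
\]
Scalar $N\times N$ matrices act on $B$-valued sequences, and we take their norms
with respect to $\nn\cdot$. Let $\mathcal H_N$ have entries $1/(j-i)$ for
$i\ne j$ and zero diagonal, and set
\[
\kappa_N=10+\|\mathcal H_N\| .
\]
The numbers $\kappa_N$ are bounded if $B$ is a UMD space \cite{bu,bgm}. This
includes $l^p$, $L^p$ and $W^p_m$ for $1<p<\infty$. For general $B$ we need the
following known fact (cf.\ \cite{pis}), whose short proof we include.

\begin{lem}\label{hil}
$\kappa_N=o(\log N)$.
\end{lem}

{\bf Proof.} The space $X=l^2(\mathbb Z;B)$ is uniformly convex \cite{day}. Let
$S$ be the shift on $X$. Then $\mathcal H_N$ is a compression of
$\sum_{k=1}^{N-1}(S^k-S^{-k})/k$. Fix $\|x\|=1$ and put
$m_l=l^{-1}\sum_{k=0}^{l-1}S^kx$ and $e_l=\|m_l-S^lm_l\|\le2$. We have
\[
\Bigl\|\frac1l\sum_{k=1}^l(S^k-S^{-k})x\Bigr\|=\|S^{l+1}m_l-m_l\|\le e_l+\frac2l .
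\]
By Abel summation it suffices to show that $\sum_{l<N}e_l/l=o(\log N)$ uniformly
in $x$.

Since $m_{2l}=(m_l+S^lm_l)/2$, the difference $\|m_l\|-\|m_{2l}\|$ is
nonnegative. If $e_l\ge\epsilon$, it is at least $\epsilon\delta_X(\epsilon)/2$,
where $\delta_X$ is the modulus of convexity. Next,
$\|m_{l+1}-m_l\|\le2/(l+1)$ gives
\[
\frac{\|m_{2l}\|}l\ge\frac{\|m_{2l}\|}{2l}+\frac{\|m_{2l+1}\|}{2l+1}-\frac1{l(2l+1)} .
\]
Hence $\sum_{l<N}(\|m_l\|-\|m_{2l}\|)/l\le2$. It follows that
\[
\sum_{l<N}\frac{e_l}l\le\epsilon(1+\log N)+\frac8{\epsilon\delta_X(\epsilon)}
\]
for every $\epsilon\in(0,1)$. $\Box$

\medskip
Let $D^\theta$ be the lower triangular Toeplitz $N\times N$ matrix whose first
column lists the Taylor coefficients of $(1-\zeta)^\theta$. Then
$D^\theta D^{\theta'}=D^{\theta+\theta'}$. The next lemma says that a fractional
difference of small order cannot point far against a monotone operator.

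\begin{lem}\label{key}
Let $0<\theta\kappa_N\le1/4$. Suppose that $y_n\in B$ and $g_n\in B^*$ satisfy
\[
\langle g_i-g_j,y_i-y_j\rangle\ge0,\qquad\langle g_i,y_i\rangle\ge0,\qquad1\le i,j\le N .
\]
Then $w=D^\theta y$ satisfies $[g,w]\ge-\theta\kappa_N\nn g\,\nn w$.
\end{lem}

{\bf Proof.} Put $\beta=\theta/2\le1/80$, $\Delta=D^\beta$, and
\[
a_k=\prod_{l=1}^{k-1}\Bigl(1-\frac\beta l\Bigr),\qquad
b_k=\prod_{l=1}^{k-1}\Bigl(1+\frac\beta l\Bigr).
\]
For $k\ge1$ the coefficients of $(1-\zeta)^\beta$ and $(1-\zeta)^{-\beta}$ are
$\delta_k=-\beta a_k/k$ and $\gamma_k=\beta b_k/k$, and $\delta_0=\gamma_0=1$.
Also $\sum_{k<n}\delta_k=a_n>0$. So $|\delta_1|\ge|\delta_2|\ge\cdots$ and
$\sum_{k\ge1}|\delta_k|\le1$.

{\it Step 1.} Consider the symmetric matrix $\mathcal L=\Delta^T\Delta$. For
$j=i+k>i$,
\[
\mathcal L_{ij}=\delta_k+\sum_{l=1}^{N-j}\delta_l\delta_{l+k}\le\delta_k+|\delta_k|=0 .
\]
The row sums $r_i=a_i-\sum_{l=1}^{N-i}|\delta_l|a_{i+l}$ are nonnegative because
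$a_n$ decreases. Hence $v=\mathcal Ly$ satisfies
\begin{equation}\label{pos}
N[g,v]=\sum_{i<j}|\mathcal L_{ij}|\langle g_i-g_j,y_i-y_j\rangle
+\sum_ir_i\langle g_i,y_i\rangle\ge0 .
\end{equation}

{\it Step 2.} We have $w=Gv$ with $G=\Delta(\Delta^T)^{-1}$. We claim that
\begin{equation}\label{cauchy}
G_{ij}=\sum_{k=1}^{\min(i,j)}\delta_{i-k}\gamma_{j-k}=\frac{\beta a_ib_j}{j-i+\beta}.
\end{equation}
The last two expressions both equal $\gamma_{j-1}$ for $i=1$ and $\delta_{i-1}$
for $j=1$. When $(i,j)$ is replaced by $(i+1,j+1)$, both change by
$\delta_i\gamma_j$, since
$(1-\beta/i)(1+\beta/j)-1=-\beta(j-i+\beta)/(ij)$. This proves (\ref{cauchy}).

{\it Step 3.} By (\ref{cauchy}),
$G=\operatorname{diag}(a_ib_i)(I+\beta\mathcal H_N+\beta E)$. Here
$1-2\beta^2\le a_ib_i\le1$, $E_{ii}=0$, and for $i\ne j$
\[
E_{ij}=\frac{b_j/b_i-1}{j-i+\beta}-\frac\beta{(j-i)(j-i+\beta)} .
\]
The ratio $b_j/b_i$ lies between $1$ and $(j/i)^{1/4}$. Therefore
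\[
\frac{|b_j/b_i-1|}{|j-i|}\le\min(i,j)^{-1/4}\max(i,j)^{-3/4}.
\]
The Schur test with the weights $j^{-1/2}$ shows that this nonnegative kernel
has norm at most $8$. The norm of $E$ on $B$-valued sequences is at most the
scalar norm of $(|E_{ij}|)$. Thus
$\|E\|\le\frac{80}{79}(8+\beta\pi^2/3)<9$, and
$\|G-I\|\le\beta\kappa_N\le1/8$. Consequently
\[
\nn{w-v}\le\beta\kappa_N\nn v\le\theta\kappa_N\nn w .
\]
Together with (\ref{pos}) this proves the lemma. $\Box$

\section{Metric Projection Method with Memory}

For $0<\theta\le1$ put
\[
t_n=\prod_{l=1}^{n-1}\Bigl(1-\frac\theta l\Bigr)\le n^{-\theta},\qquad
c_k=\frac\theta k\,t_k .
\]
Then $(1-\zeta)^\theta=1-\sum_{k\ge1}c_k\zeta^k$ and $t_n+\sum_{k<n}c_k=1$.
Starting from $x_0\in\Omega$, define
\begin{equation}\label{method}
z_n=t_nx_0+\sum_{k=1}^{n-1}c_kx_{n-k},\qquad
x_n=P_\Omega(z_n-\alpha J^*Az_n),\qquad n=1,2,\dots
\end{equation}
Each $z_n$ is a convex combination of earlier points. For $\theta=1$ this is the
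process (\ref{alber}) with a constant step. Let $d_n,h_n,g_n$ be the vectors of
2.d for $z=z_n$.

\begin{lem}\label{basic}
Let $x^*$ solve (\ref{vi}), $\|x_0-x^*\|\le R$ and $\theta\kappa_N\le1/4$. Then
\begin{equation}\label{main}
[g,d]\le\nn g\Bigl(\theta\kappa_N\nn d+\frac{4R}{3\alpha}N^{-\theta}\Bigr).
\end{equation}
\end{lem}

{\bf Proof.} By (\ref{normal}) and monotonicity, Lemma \ref{key} applies to
$y_n=x_n-x^*$ and $g_n$. By (\ref{method}), $D^\theta y=-\alpha d+b$, where
$b_n=t_n(x_0-x^*)$. Since $\theta\le1/40$,
\[
\nn b\le RN^{-\theta}/\sqrt{1-2\theta}\le1.03\,RN^{-\theta}.
\]
The lemma gives
$\alpha[g,d]\le[g,b]+\theta\kappa_N\nn g(\alpha\nn d+\nn b)$, and (\ref{main})
follows. $\Box$

\medskip
By Lemma \ref{hil} we can choose $\theta_N$ with
\begin{equation}\label{theta}
\theta_N\kappa_N\to0,\qquad\theta_N\log N\to\infty ,
\end{equation}
for example $\theta_N=(\kappa_N\log N)^{-1/2}$. For each large $N$ we make $N$
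steps of (\ref{method}) with $\theta=\theta_N$ and $\alpha=N^{-\theta/2}$. We
denote by $\hat x_N$ a point $x_n$, $1\le n\le N$, for which $\|x_n-z_n\|$ is
least. These parameters do not depend on $A$ or $\Omega$.

\begin{thm}\label{conv}
Let $\Omega$ be bounded, and let $A$ be monotone and uniformly continuous. Then
$\gap(\hat x_N)\le\varepsilon_N$, where $\varepsilon_N>0$ and
$\varepsilon_N\to0$. The numbers $\varepsilon_N$ depend only on $B$, the sequence
$\theta_N$, the diameter $R$ of $\Omega$, a bound $M$ for $\|Ax\|$, and a modulus
of continuity $\omega$ of $A$.
\end{thm}

{\bf Proof.} By 2.d, the norms of $d_n$, $h_n$ and $g_n$ are at most $2M$, and
$\|g_n-h_n\|\le\omega(2\alpha M)$. Since $N^{-\theta}/\alpha=\alpha\to0$, Lemma
\ref{basic} gives
\[
[h,d]\le2M\bigl(\omega(2\alpha M)+2M\theta\kappa_N+\tfrac43R\alpha\bigr)\to0 .
\]
Recall that $h_n=Ju_n-J(u_n-d_n)$ with $\|u_n\|,\|u_n-d_n\|\le M$. Uniform
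monotonicity of $J$ gives $\min_n\|d_n\|\to0$. For the index $n$ of this minimum,
uniform continuity of $J$ gives $\|h_n\|\to0$. Finally, by (\ref{normal}),
\[
\gap(x_n)\le R\|g_n\|\le R\bigl(\|h_n\|+\omega(2\alpha M)\bigr).\qquad\Box
\]

\begin{co}
In Theorem \ref{conv} every weak cluster point of $\hat x_N$ is a solution. If
$A$ is uniformly monotone, $\hat x_N$ converges in norm. For a general monotone
$A$ there are $\mu_N\to0$ such that the points $\hat x_N$ computed for
$A+\mu_NJ$ converge in norm to the solution of (\ref{vi}) of least norm.
\end{co}

{\bf Proof.} We have $\langle A\xi,\hat x_N-\xi\rangle\le\varepsilon_N$ for all
$\xi\in\Omega$, so Minty's lemma gives the first claim. The second follows from
$\langle A\hat x_N-Ax^*,\hat x_N-x^*\rangle\le\varepsilon_N$.

For the third, take one sequence $\varepsilon_N$ valid for all the operators
$A+\mu J$, $0\le\mu\le1$, and put $\mu_N=\min\{1,\sqrt{\varepsilon_N}\}$. Weak
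cluster points solve (\ref{vi}) as before. If $x^*$ is the solution of least
norm, then $\mu_N\langle J\hat x_N,\hat x_N-x^*\rangle\le\varepsilon_N$. Hence
$\limsup\|\hat x_N\|\le\|x^*\|$. So $\hat x_N\to x^*$ weakly, and by uniform
convexity in norm. $\Box$

\begin{thm}\label{rate}
Let $B=L^p$, $1<p<\infty$, $p\ne2$. Let $\Omega$ be bounded, and let $A$ be
monotone and Lipschitz. Put $\delta=|1/2-1/p|$ and
$\theta_N=2\log\log N/(\delta\log N)$. Then for large $N$
\[
\frac1N\sum_{n=1}^N\gap(x_n)\le C\Bigl(\frac{\log\log N}{\log N}\Bigr)^\gamma,
\qquad\gamma=\frac{\min\{p,\,2p-2\}}{|p-2|},
\]
and $\gap(\hat x_N)\le C(\log N)^{-c}$. Here $c=c(p)>0$, and $C$ depends on $p$,
$R$, $M$ and the Lipschitz constant.
\end{thm}

{\bf Proof.} Put $X=[h,d]$. By (\ref{lp}), $\nn d\le CX^{1/s}$ and
$\nn h\le CX^{1/s_*}$. Moreover $1/s+1/s_*=1-\delta$, $\kappa_N\le C$ and
$\|g_n-h_n\|\le C\alpha$. So (\ref{main}) gives
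\[
X\le C\theta X^{1-\delta}+C\alpha .
\]
As $\alpha=(\log N)^{-1/\delta}\le C\theta^{1/\delta}$, we get
$X\le C\theta^{1/\delta}$. The mean gap is at most
$R\nn g\le C\theta^{1/(\delta s_*)}$, and $1/(\delta s_*)=\gamma$. For the index
that defines $\hat x_N$ we have $\|d_n\|\le CX^{1/s}$, and (\ref{lp}) gives
$\|h_n\|^{s_*-1}\le C\|d_n\|$. This proves the last estimate. $\Box$

\medskip
Without constraints the method is much faster.

\begin{thm}\label{eq}
Let $\Omega=B$, and let $A$ be monotone with Lipschitz constant $L$. Suppose that
$Ax^*=0$ and $\|x_0-x^*\|\le R$. If $\alpha=1/(4L)$ and $\theta\kappa_N\le1/4$,
then
\[
\Bigl(\frac1N\sum_{n=1}^N\|Az_n\|^2\Bigr)^{1/2}\le16\,LR\,N^{-\theta}.
\]
In a UMD space one fixed $\theta>0$ serves for all $N$. In general the right side
tends to zero for $\theta=1/(4\kappa_N)$.
\end{thm}

{\bf Proof.} Now $Jd_n=Az_n$ and $g_n=Ax_n$, so $\|g_n-Jd_n\|\le\|d_n\|/4$. Hence
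$[g,d]\ge\frac34\nn d^2$ and $\nn g\le\frac54\nn d$. By (\ref{main}),
\[
\tfrac34\nn d\le\tfrac54\bigl(\tfrac14\nn d+\tfrac{16}3LRN^{-\theta}\bigr),
\]
which gives the estimate. The last claim is Lemma \ref{hil}. $\Box$

\section{Lower Estimate for All Metric Projection Methods in $L^p$}

A \emph{metric projection method with $N$ steps} is a deterministic algorithm of
the following kind. It knows $B$ and $\Omega$. It chooses $N$ pairs
$(y,\alpha)\in\Omega\times[0,1]$ one after another and receives $T_\alpha y$ for
each. Then it outputs a point of $\Omega$. Each choice may depend in any way on
the earlier answers. The method of Theorem \ref{rate} is an example.

\begin{thm}\label{low}
Let $B=L^p[0,1]$, $1<p<\infty$, $p\ne2$. There are a bounded closed convex set
$\Omega$ and constants $c,C>0$ with the following property. For every metric
projection method with $N\ge3$ steps there is a monotone $1$-Lipschitz operator
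$A:\Omega\to B^*$ with $\|Ax\|\le1$ for which the output $x$ satisfies
\[
\gap(x)\ge c\,(\log N)^{-C}.
\]
\end{thm}

On $[0,1]$ take a sequence of independent standard Gaussian variables and a
symmetric sign $\varepsilon=\pm1$ independent of them. Let $H\subset L^p$ be the
closed span of the Gaussian variables, with the inner product $(x,y)=\E xy$. On
$H$ every $L^r$ norm is a constant multiple of $\|\cdot\|_2$. We shall use
\[
\Omega=\{x\in H:\|x\|_2\le1\}.
\]
Below, $K$ denotes any constant of the form $C\sigma^{-C}$ with $C=C(p)$.

\begin{lem}\label{lift}
Let $0<\sigma\le1$. To each pair $g,w\in H$ with $\|w\|_2=1$ and
$(g,w)\ge\sigma\|g\|_2$ one can assign $a=a(g,w)\in L^q$ so that:

{\rm(i)} $\langle a,\xi\rangle=(g,\xi)$ for all $\xi\in H$;

{\rm(ii)} $P_HJ^*a=\lambda w$, where $0\le\lambda\le\|a\|_q/\|w\|_p$ and
$\lambda$ depends only on $\|g\|_2$ and $(g,w)$;

{\rm(iii)} $\|a\|_q\le K\|g\|_2$, and
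\[
\|a(g,w)-a(g',w')\|_q\le K\bigl(\|g-g'\|_2+\|g\|_2\|w-w'\|_2\bigr).
\]
\end{lem}

{\bf Proof.} Put $a(0,w)=0$. For $g\ne0$ write $g=\tau(w+v)$ with $\tau=(g,w)$.
Then $w$ and $v$ are independent Gaussian variables and $\|v\|_2\le1/\sigma$.

{\it Step 1. A function that has the sign of $w$ and represents $w+v$.}
Fix a nonzero smooth even function $b_1\ge0$ supported in $1/8\le|t|\le1/4$. Put
\[
b(t)=b_1(t/\sigma),\qquad\varphi(t)=t(1+t^2)^{(p-2)/2},\qquad
\beta=\tfrac12\exp(\sigma^2\|v\|_2^2/2)\sin(\sigma v).
\]
Then $|\beta|<1$ and $\E\beta=0$. Gaussian integration by parts gives
$\E\beta\xi=\frac\sigma2(v,\xi)$ for $\xi\in H$. Define constants $k$ and $m$ by
\[
\E\varphi(w)w+k\,\E b(w)|w|=\tfrac12k\sigma\,\E b(w)=m .
\]
Since $\E b(w)|w|\le\frac\sigma4\E b(w)$ and $\E b(w)\ge c\sigma$, we have
$0<k\le K$ and $m\ge c$. Set
\[
h=\varphi(w)+k\,b(w)(\sign w+\beta).
\]
Testing against $w$ and against vectors orthogonal to $w$ gives
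\begin{equation}\label{rep}
\E h\xi=m\,(w+v,\xi),\qquad\forall\xi\in H .
\end{equation}
Moreover $h=\varphi(w)\omega$, where
\[
\omega=1+k\,b(w)(1+\beta\sign w)/|\varphi(w)|\in[1,K].
\]

{\it Step 2. The functional.}
For $Y>|t|$ consider the power mean
\[
\mathcal M(t,Y)=\Bigl(\frac12\int_{-1}^1(Y+rt)^{p-2}\,dr\Bigr)^{1/(p-2)} .
\]
It is smooth and homogeneous of degree one, $\partial\mathcal M/\partial Y>0$,
and $|\mathcal M-Y|\le|t|$. So on the cone $\Theta\ge3|t|$, $\Theta>0$, the
equation $\mathcal M(t,Y)=\Theta$ has a unique solution $Y(t,\Theta)$. This
solution is smooth and $|Y-\Theta|\le|t|$. By homogeneity its gradient is
bounded.

Choose a constant $\Lambda\in[3,K]$ so that
\[
\Theta:=\Lambda(1+w^2)^{1/2}\omega^{1/(p-2)}\ge3(1+w^2)^{1/2}.
\]
Put $Y=Y(w,\Theta)$, $u=w+\varepsilon Y$ and
$U=|u|^{p-2}u=\varepsilon(Y+\varepsilon w)^{p-1}$. The average of $U$ over
$\varepsilon$ is
\[
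\tfrac12\bigl[(Y+w)^{p-1}-(Y-w)^{p-1}\bigr]=(p-1)w\Theta^{p-2}=(p-1)\Lambda^{p-2}h .
\]
By (\ref{rep}), $a=\tau U/((p-1)\Lambda^{p-2}m)$ satisfies (i).

Next, $J^*a=\lambda u$ with $\lambda=\|a\|_q/\|u\|_p$, and $\|u\|_p\ge\|w\|_p$.
The functional $J(u-w)$ is a multiple of $\varepsilon Y^{p-1}$, so it vanishes on
$H$. By 2.a, $P_Hu=w$. The joint law of $u$ and $a$ depends only on $\tau$ and
$\|v\|_2$. This proves (ii).

{\it Step 3. The estimates.}
We have $U=F_\varepsilon(w,v,\|v\|_2^2)$ with two fixed smooth functions $F_\pm$
on $\mathbb R^2\times[0,\sigma^{-2}]$. Since $1\le Y\pm w\le K(1+w^2)^{1/2}$,
these functions and their first derivatives are bounded by $K(1+w^2)^C$. The
mean value theorem, H\"older's inequality and the equivalence of Gaussian moments
give
\[
\|U\|_q\le K,\qquad\|U-U'\|_q\le K(\|w-w'\|_2+\|v-v'\|_2).
\]
Let $e=\|g-g'\|_2+\|g\|_2\|w-w'\|_2$. Then $|\tau-\tau'|\le e$ and
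$\|\tau v-\tau'v'\|_2\le2e$, so $\tau\|v-v'\|_2\le3e/\sigma$. Hence
$\|\tau U-\tau'U'\|_q\le Ke$. This proves (iii). $\Box$

\begin{lem}\label{poly}
Let $0<\eta\le1/8$ and $1\le n\le\frac14\,3^{\pi/(4\eta)}$. There is a
probability measure $\mu$ on
\[
\Sigma=\{z\in\mathbb C:|z|\le3,\ |\arg z|\le\pi-\eta\}\cup\{0\}
\]
such that $\|zP(z)\|_{L^2(\mu)}\ge1/2$ for every polynomial $P$ of degree less
than $n$ with $P(0)=1$.
\end{lem}

{\bf Proof.} Let $Q$ be a polynomial of degree at most $n$ with $|Q|\le1$ on
$\Sigma$. Since $\Sigma$ contains the disc $|z-2|\le1$, we have $|Q|\le5^n$ on
$|z|=3$. In the sector $|z|<3$, $|\arg(-z)|<\eta$, the maximum principle gives
\[
\log|Q(z)|\le\sqrt2\,n\log5\cdot\operatorname{Re}\,(-z/3)^{\pi/(4\eta)} .
\]
So $|Q|\le2$ on the unit circle, and $|Q'(0)|\le2$. By the Hahn--Banach and Riesz
theorems, on polynomials of degree at most $n$ the functional $Q\mapsto Q'(0)$ is
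represented by a complex measure on $\Sigma$ of total variation at most $2$. Let
$\mu$ be its normalized variation, and take $Q=zP$. $\Box$

\medskip
{\bf Proof of Theorem \ref{low}.}
Put $n=2N+2$ and choose $\eta\in(0,1/8]$ of order $1/\log N$ so that Lemma
\ref{poly} applies. Put $\sigma_0=\sin\eta$, $\sigma=\sigma_0/16$ and
$C_0=4/\sigma_0\ge32$.

{\it Step 1. Two vector fields.}
Identify $H$ with the real Hilbert space $L^2(\mu;\mathbb C)\oplus l^2$. Let
$\phi(z)=z$ if $\operatorname{Re}z\ge0$, and
$\phi(z)=i|z|\sign\operatorname{Im}z$ otherwise. Let $Z$ and $S$ act as
multiplication by $z$ and $\phi(z)$ on the first summand, and as the identity on
the second. Then
\[
(Sx,x)\ge0,\qquad\|Sx\|_2=\|Zx\|_2\le3\|x\|_2,\qquad(Sx,Zx)\ge\sigma_0\|Sx\|_2^2 .
\]
Let $x^*$ be the constant function $1/(2C_0)$ in the first summand. Define
\[
r=S(x-x^*),\qquad\ell=\Bigl(1-\frac1{2\|x\|_2}\Bigr)_+x,\qquad
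g=r+\ell,\qquad d=Z(x-x^*)+C_0\ell .
\]
The map $\ell$ is the identity minus the projection onto a ball. So $g$ is
monotone, $g(x^*)=0$, and $g$ and $d$ are $K$-Lipschitz.

We have $(r,x)\ge(r,x^*)\ge-\|r\|_2/(2C_0)$, and $\ell\ne0$ only if
$\|x\|_2>1/2$. Hence $C_0(r,\ell)\ge-\|r\|_2\|\ell\|_2$. With
$\rho^2=2(\|r\|_2^2+C_0^2\|\ell\|_2^2)$ we obtain
\[
(g,d)\ge\sigma_0\|r\|_2^2-2\|r\|_2\|\ell\|_2+C_0\|\ell\|_2^2
\ge\frac{\sigma_0}2\|r\|_2^2+\frac{C_0}2\|\ell\|_2^2\ge\sigma\rho^2 .
\]
Since $\|g\|_2,\|d\|_2\le\rho$, it follows that
\begin{equation}\label{angle}
\sigma\rho\le\|g\|_2,\|d\|_2\le\rho,\qquad(g,d)\ge\sigma\|g\|_2\|d\|_2 .
\end{equation}

{\it Step 2. The operator and its step.}
Put $w=d/\|d\|_2$ and $Ax=K_0^{-1}a(g,w)$, with $Ax=0$ where $\rho=0$. By (i),
$A$ is monotone. By (\ref{angle}),
$\|g\|_2\|w-w'\|_2\le2\|d-d'\|_2/\sigma$. So by (iii) we can choose $K_0\le K$
such that $A$ is $1$-Lipschitz and $\|Ax\|\le\min\{1,\|w\|_p/8\}$ on $\Omega$.
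By (ii), for $x\in\Omega$ and $\alpha\in[0,1]$,
\[
P_H(x-\alpha J^*Ax)=x-tw\qquad\mbox{with }0\le t\le1/8 .
\]
This point lies in $\Omega$. That is clear if $\|x\|_2\le3/4$. Otherwise
$\|\ell\|_2\ge\|x\|_2/3$ and $\|Z(x-x^*)\|_2\le4\|x\|_2$. Then
$(d,x)\ge C_0\|x\|_2^2/6$ and $\|d\|_2\le2C_0\|x\|_2$, so $(w,x)\ge1/16$ and
$\|x-tw\|_2\le\|x\|_2$. Therefore $T_\alpha x=x-tw$. In particular,
\begin{equation}\label{span}
T_\alpha x\in\operatorname{span}\{x,\ Zx-Zx^*\}.
\end{equation}

{\it Step 3. Krylov subspaces.}
Let $\mathcal K_j$ be the real span of $Zx^*,\dots,Z^jx^*$, with
$\mathcal K_0=\{0\}$. By (\ref{span}), $T_\alpha$ maps $\mathcal K_j\cap\Omega$
into $\mathcal K_{j+1}$. We have $\dim\mathcal K_j=j$ for $j\le n$, because a
linear dependence would give a polynomial $P$ as in Lemma \ref{poly} with
$zP(z)=0$ $\mu$-almost everywhere.

If $x\in\mathcal K_{n-1}\cap\Omega$, then $x^*-x=P(Z)x^*$ with $\deg P<n$ and
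$P(0)=1$. Lemma \ref{poly} gives $\|r\|_2\ge\|x^*\|_2/2$. Monotonicity gives
$(g,x)\ge(g,x^*)\ge-\|g\|_2/2$. Hence, by (i) and (\ref{angle}),
\begin{equation}\label{gaplow}
\gap(x)=\frac{(g,x)+\|g\|_2}{K_0}\ge\frac{\sigma\|x^*\|_2}{4K_0}\ge c\,(\log N)^{-C}.
\end{equation}

{\it Step 4. Rotations.}
For an orthogonal operator $O$ on $H$, build $A^O$ as in Step 2 from the fields
$OgO^{-1}$ and $OdO^{-1}$, with the same $K_0$. By (ii) its step is
$OT_\alpha O^{-1}$. By (i) its gap at $x$ equals the gap of $A$ at $O^{-1}x$.

Regard the output of the method as its query $y_{N+1}$. We construct
$O_0=I,O_1,\dots,O_{N+1}$ so that the first $j$ queries made for $A^{O_j}$
satisfy $y_i\in O_j\mathcal K_{2i-1}$. Suppose that $O_j$ has been found. The
first $j$ answers depend only on the restriction of $O_j$ to $\mathcal K_{2j}$,
and so does the next query $y_{j+1}$. Since
$\dim\mathcal K_{2j+1}=2j+1$, there is an orthogonal $O_{j+1}$ with the same
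restriction and with $y_{j+1}\in O_{j+1}\mathcal K_{2j+1}$. For $O=O_{N+1}$ the
output lies in $O\mathcal K_{n-1}$, and (\ref{gaplow}) applies. $\Box$

\begin{re}\rm
On the same class of problems, generalized projections have a polynomial rate.
This is the usual mirror descent estimate \cite{ny}. Let
\[
x_{n+1}=\pi_\Omega(Jx_n-\alpha Ax_n),\qquad\alpha=N^{-(s-1)/s},
\]
where $\pi_\Omega\psi$ minimizes
$V(\psi,\xi)=\|\psi\|^2-2\langle\psi,\xi\rangle+\|\xi\|^2$ over $\xi\in\Omega$.
Property 8.h of \cite{al} and the smoothness of $L^q$ give
\[
V(Jx_{n+1},\xi)\le V(Jx_n,\xi)-2\alpha\langle Ax_n,x_n-\xi\rangle+C\alpha^{s/(s-1)} .
\]
So the mean $\bar x$ of $x_1,\dots,x_N$ satisfies
$\langle A\xi,\bar x-\xi\rangle\le CN^{-1/s}$ for all $\xi\in\Omega$. Taking
$\xi=\bar x+t(\xi'-\bar x)$ with $t=N^{-1/(2s)}$ yields
$\gap(\bar x)\le CN^{-1/(2s)}$. By Theorems \ref{rate} and \ref{low}, the best
metric projection method instead needs between $\exp(c\varepsilon^{-c})$ and
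$\exp(C\varepsilon^{-C})$ steps to reach a small gap $\varepsilon$.
\end{re}

\begin{re}\rm
In $L^p[0,1]$, $p\ne2$, the process (\ref{alber}) can diverge for all positive
steps, bounded or not. Take $\Omega=H$ with a complex structure, and let
$Ax=a(g,w)$ with $g=(\frac12+i)x$ and $w=e^{i\pi/4}g/\|g\|_2$. This operator is
Lipschitz and strongly monotone, and $(w,x)<0$. Hence
$\|T_\alpha x\|_2\ge\|x\|_2$ for all $\alpha>0$.
\end{re}

\section{Common Points of Convex Sets}

The second problem of \cite{al} is to find a common point of closed convex sets.
For two sets with $\Omega_1$ bounded, it is the variational inequality on
$\Omega_1$ for $Ax=J(x-P_{\Omega_2}x)$, the gradient of half the squared distance
to $\Omega_2$. So Theorem \ref{conv} applies. For three sets no averaging can
help. This elementary fact is in the spirit of Stiles \cite{st}.

\begin{thm}
Let $B$ be as in Theorem \ref{div}. There are three hyperplanes through $0$ and
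an affine plane that is invariant under the three metric projections and lies at
a positive distance from the intersection of the hyperplanes.
\end{thm}

{\bf Proof.} By 2.c there are $u_1\perp v$ and $u_2\perp v$ with
$u_3=u_1+u_2\not\perp v$. Then $u_1,u_2$ are linearly independent, and so are
$Ju_1,Ju_2,Ju_3$. For $\Omega_i=\ker Ju_i$ we have
\[
P_{\Omega_i}x=x-\|u_i\|^{-2}\langle Ju_i,x\rangle u_i .
\]
So every plane parallel to $E=\operatorname{span}\{u_1,u_2\}$ is invariant. The
intersection $\Omega_*$ of the hyperplanes has codimension three, so
$E+\Omega_*$ is a proper closed subspace. Take the plane $x_0+E$ with $x_0$
outside this subspace. $\Box$

\medskip
In conclusion, we note what remains open. The powers of $\log N$ in Theorems
\ref{rate} and \ref{low} do not coincide, and we have not found the exact one.
Theorem \ref{low} does not cover randomized methods. We also do not know whether
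the UMD property is necessary for the polynomial rate in Theorem \ref{eq}.

\end{document}
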